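\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\df}{\operatorname{df}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\title{A one-point criterion for rational smoothness in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A classical criterion of Kazhdan and Lusztig says that $P_{x,w}(q)=1$ if and only if $\sum_{z\le y\le w}R_{z,y}(q)=q^{\ell(w)-\ell(z)}$ for every $z\in[x,w]$. We prove that, in every Coxeter group, the single equation for $z=x$ is enough. When this equation fails, we determine the exact order to which its two sides agree at $q=1$: their difference vanishes to order one more than the distance, in the Bruhat graph, from $x$ to the nearest element where Deodhar's inequality is strict.
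\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a Kazhdan--Lusztig polynomial $P_{x,w}(q)$ equals $1$ is a basic problem about a Coxeter group $W$. When $W$ is the Weyl group of a Kac--Moody group, it asks whether the Schubert variety $X_w$ is rationally smooth at $x$. There are two classical tests, and both involve the whole interval $[x,w]$. The first goes back to Kazhdan and Lusztig \cite[Appendix]{KL79}. Set
\[
S_{z,w}(q):=\sum_{z\le y\le w}R_{z,y}(q).
\]
Then $P_{x,w}(q)=1$ if and only if
\begin{equation}\label{KLtest}
S_{z,w}(q)=q^{\ell(w)-\ell(z)}
\end{equation}
for all $z\in[x,w]$. The second test, due to Carrell and Peterson \cite{Car94}, asks that the \emph{defect}
\[
\df(z):=\bigl|\{t\text{ a reflection} : z<tz\le w\}\bigr|-\bigl(\ell(w)-\ell(z)\bigr)
\]
vanish for all $z\in[x,w]$.

One would like a test that is applied at $x$ only. For symmetric groups, Deodhar \cite{Deo85} showed that $\df(x)=0$ suffices, but this fails in other types. Boe and Graham \cite{BG03} conjectured that, in a finite Weyl group, it suffices to check the defect at $x$ and at the elements $tx>x$. This is the \emph{Lookup Conjecture}. Its analogue in type $\widetilde A_2$ was studied by Graham and Li \cite{GL21} and proved by Boe and Graham \cite{BG24}. Recently, Gaetz and Gao \cite{GG26} proved the conjecture for all finite Weyl groups and in type $\widetilde A_n$. Their proof uses the geometry of Schubert varieties and a separate verification in rank three. Another related work is \cite{Kob13}, where Kobayashi studies the coefficient of $(q-1)^2$ in $S_{z,w}(q)$ for crystallographic groups. As far as we know, none of the existing results gives a one-point form of either classical test in an arbitrary Coxeter group.

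In this paper we prove that the first test has such a form:
\[
P_{x,w}(q)=1\quad\Longleftrightarrow\quad S_{x,w}(q)=q^{\ell(w)-\ell(x)}.
\]
There is no restriction on $W$. In the Kac--Moody case, $S_{x,w}(q)$ counts the points of the transversal slice to $X_w$ at $x$ over a field with $q$ elements. Thus this slice is rationally smooth as soon as it has the point-counting polynomial of an affine space.

The criterion follows from a sharper statement (Theorem \ref{main}). Suppose that a shortest directed path in the Bruhat graph from $x$ to an element of positive defect has $k$ edges. Then
\[
S_{x,w}(q)-q^{\ell(w)-\ell(x)}=c\,(q-1)^{k+1}+\text{higher powers of }(q-1),\qquad c>0.
\]
The main ingredient is an integer $\eps^+(e)$ attached to each edge $e$ of the Bruhat graph. We write the left-hand side as a sum over increasing paths, in which a path contributes only if $\eps^+$ is nonzero on its last edge. The invariant $\eps^+$ is computed inside dihedral reflection subgroups. A comparison of degrees due to Gaetz and Gao shows that it is non-negative along the paths that contribute to the leading term, so there is no cancellation.

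We do not prove the Lookup Conjecture for arbitrary Coxeter groups. Our theorem turns it into the assertion that the polynomial above, when nonzero, vanishes to order at most two at $q=1$ (Corollary \ref{lookup}).

\subsection{Structure of the paper}
In Section \ref{prelim} we collect the facts that we need about Bruhat graphs, dihedral reflection subgroups and the nil Hecke ring. In Section \ref{formula} we prove the path formula for $S_{x,w}(q)$. In Section \ref{inv} we study the edge invariants that occur in it. In Section \ref{proof} we prove the main theorem and its corollaries.

\section{Preliminaries}\label{prelim}

\subsection{The Bruhat graph}
Let $(W,S)$ be a Coxeter system with length function $\ell$, Bruhat order $\le$ and set of reflections $T$. We refer to \cite{BB05} for background. We fix $w\in W$ for the rest of the paper. Everything takes place in the parabolic subgroup generated by the letters of a reduced word for $w$, so we assume that $S$ is finite.

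The Bruhat graph of $W$ has an edge $z\to tz$ with \emph{label} $t$ whenever $t\in T$ and $\ell(tz)>\ell(z)$. Let $\Gamma$ be its restriction to $[\id,w]$. All paths are directed and, unless we say otherwise, lie in $\Gamma$. The number of edges of a path $\pi$ is denoted by $|\pi|$. For an edge $e\colon z\to z'$ we put
\[
\delta(e):=\frac{\ell(z')-\ell(z)-1}{2}\in\mathbb N .
\]
Let $u(z)$ be the number of edges of $\Gamma$ leaving $z$. Exactly $\ell(z)$ edges enter $z$, so the degree and the defect of $z$ are
\[
\deg(z)=\ell(z)+u(z),\qquad \df(z)=\deg(z)-\ell(w).
\]

The following is the Carrell--Peterson criterion \cite[Theorem C]{Car94}. It holds in every Coxeter group because Kazhdan--Lusztig polynomials have non-negative coefficients \cite{EW14}.

\begin{thm}\label{CP}
Let $x\le w$. Then $P_{x,w}(q)=1$ if and only if $\df(z)=0$ for all $z\in[x,w]$.
\end{thm}

\subsection{Dihedral reflection subgroups}\label{dih}
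We use the following results of Dyer \cite{Dye90,Dye91}. Any two distinct reflections lie in a unique maximal dihedral reflection subgroup $D$. In the geometric representation, the reflections of $D$ are those whose roots lie in the plane spanned by the two given roots. The group $D$ has two canonical Coxeter generators. Each coset $Dz$ has a unique element $z_0$ of minimal length, and $d\mapsto dz_0$ is a label-preserving isomorphism from the Bruhat graph of $D$ onto the subgraph of the Bruhat graph of $W$ induced on $Dz$.

We identify $Dz$ with $D$ in this way. If $z\le w$, then $Dz\cap[\id,w]$ becomes a finite lower ideal in the Bruhat order of $D$. A subscript $D$, as in $\ell_D$, $\delta_D$, $u_D$ and $\deg_D$, means that the quantity is computed in this ideal.

For $t\in T$, let $\mathcal D_t$ be the set of maximal dihedral reflection subgroups containing $t$. The sets $(D\cap T)\setminus\{t\}$, for $D\in\mathcal D_t$, partition $T\setminus\{t\}$. Let $e\colon z\to z'$ have label $t$. Counting the edges that enter $z$ and $z'$ according to this partition gives
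\begin{equation}\label{deltasum}
\delta(e)=\sum_{D\in\mathcal D_t}\delta_D(e).
\end{equation}

\subsection{Reflection orders}
A \emph{reflection order} is a total order $\prec$ on $T$ with the following property. The canonical generators of each dihedral reflection subgroup can be named $a$ and $b$ in such a way that its reflections satisfy
\begin{equation}\label{order}
a\prec aba\prec ababa\prec\cdots\prec bab\prec b.
\end{equation}
Reflection orders exist, and the reverse of a reflection order is again one. We fix a reflection order. A path is \emph{increasing} if its labels increase. The following is Dyer's formula \cite{Dye93a}; see also \cite[Section 5.3]{BB05}.

\begin{thm}\label{Dyer}
For $x\le y$ we have
\[
R_{x,y}(q)=\sum_{\pi}\ \prod_{e\in\pi}(q-1)\,q^{\delta(e)},
\]
where $\pi$ runs over the increasing paths from $x$ to $y$ in the Bruhat graph of $W$.
\end{thm}

\subsection{The nil Hecke ring}
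Take a geometric realization $V$ of $W$, as in \cite{Dye93b}. Let $A=\operatorname{Sym}(V)$, and write $\alpha_t$ for the positive root of $t\in T$. The coefficients $E_{z,y}\in\operatorname{Frac}(A)$ of the nil Hecke ring satisfy $E_{\id,\id}=1$, $E_{z,\id}=0$ for $z\ne\id$, and
\begin{equation}\label{nil}
E_{z,y}=\alpha_s^{-1}\bigl(s(E_{sz,sy})-E_{z,sy}\bigr)\qquad(s\in S,\ sy<y).
\end{equation}
The next result is from \cite{Dye93b}. It contains Deodhar's inequality $\df(z)\ge0$.

\begin{thm}\label{nilthm}
For $z\le w$, the element
\[
C_z:=E_{z,w}\prod_{t\in T,\ tz\le w}\alpha_t
\]
is a nonzero homogeneous polynomial of degree $\df(z)$.
\end{thm}

The following lemma is due to Gaetz and Gao \cite[Section 3]{GG26}. We reproduce their argument for completeness.

\begin{lem}\label{GG}
Let $z\to z'$ be an edge of $\Gamma$ with label $t$. If $\df(z)=0$, then $\deg_D(z')\ge\deg_D(z)$ for every $D\in\mathcal D_t$.
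\end{lem}

\begin{proof}
For $r\in T$, let $A_r$ be the localization of $A$ at the prime ideal $(\alpha_r)$. We first check, by induction on $\ell(y)$, that $E_{v,y}+E_{rv,y}\in A_r$ for all $v\in W$ and $r\in T$. This is clear for $y=\id$. If $sy<y$, then \eqref{nil} gives
\[
E_{v,y}+E_{rv,y}=\alpha_s^{-1}\bigl(s(F')-F\bigr),
\]
where $F=E_{v,sy}+E_{rv,sy}\in A_r$ and $F'=E_{sv,sy}+E_{srv,sy}\in A_{srs}$. In particular, $s(F')\in A_r$. If $r\ne s$, then $\alpha_s$ is a unit of $A_r$ and we are done. If $r=s$, then $F'=F$. Since $s$ acts trivially on $A_s/\alpha_sA_s$, we have $s(F)-F\in\alpha_sA_s$, and we are done again.

Now multiply $E_{z,w}+E_{z',w}\in A_t$ by $\alpha_t$ and reduce modulo $\alpha_t$. In the polynomial ring $A/(\alpha_t)$ we obtain
\[
C_{z'}\prod_{r\ne t,\ rz\le w}\alpha_r=-\,C_z\prod_{r\ne t,\ rz'\le w}\alpha_r .
\]
By Theorem \ref{nilthm}, $C_z$ is a nonzero constant. Hence the product on the left divides the product on the right. For $r,r'\ne t$, the images of $\alpha_r$ and $\alpha_{r'}$ are nonzero, and they are proportional exactly when $r$ and $r'$ lie in the same member of $\mathcal D_t$. Unique factorization gives $\deg_D(z)-1\le\deg_D(z')-1$ for every $D\in\mathcal D_t$.
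\end{proof}

\section{A path formula for $S_{x,w}(q)$}\label{formula}

For $z\le w$ and $t\in T$, let $u^+_t(z)$ (resp. $u^-_t(z)$) be the number of edges of $\Gamma$ leaving $z$ whose label is $\succ t$ (resp. $\prec t$).

\begin{defn}
For an edge $e\colon z\to z'$ of $\Gamma$ with label $t$, we define
\[
\eps^{\pm}(e):=\delta(e)+u^\pm_t(z')-u^\pm_t(z).
\]
\end{defn}

No edge with label $t$ leaves $z'$, and exactly one leaves $z$. Therefore
\begin{equation}\label{epssum}
\begin{aligned}
\eps^+(e)+\eps^-(e)&=2\delta(e)+u(z')-u(z)+1\\
&=\deg(z')-\deg(z)=\df(z')-\df(z).
\end{aligned}
\end{equation}
If $\pi$ is a path with at least one edge, we denote its last edge by $e_\pi$.

\begin{prop}\label{pathformula}
For $x\le w$ we have
\begin{equation}\label{pf}
S_{x,w}(q)-q^{u(x)}=\sum_{\pi}(q-1)^{|\pi|}\,q^{m(\pi)}\bigl(q^{\eps^+(e_\pi)}-1\bigr),
\end{equation}
where $\pi$ runs over the increasing paths in $\Gamma$ that start at $x$ and have at least one edge, and each $m(\pi)$ is a non-negative integer.
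\end{prop}

\begin{proof}
Add to $T$ a least element $-\infty$, and put $u^+_{-\infty}(z)=u(z)$. For $z\le w$ and $t\in T\cup\{-\infty\}$, let
\[
G_t(z):=\sum_\pi\ \prod_{e\in\pi}(q-1)\,q^{\delta(e)},
\]
where $\pi$ runs over the increasing paths in $\Gamma$ that start at $z$ and have all their labels $\succ t$. The path with no edges is included. Theorem \ref{Dyer} gives $G_{-\infty}(x)=S_{x,w}(q)$.

In the next three sums, $e\colon z\to z'$ runs over the edges of $\Gamma$ leaving $z$ whose label $r$ satisfies $r\succ t$. Separating the first edge of a path, we get
\[
G_t(z)=1+(q-1)\sum_e q^{\delta(e)}G_r(z').
\]
As $e$ varies, $u^+_r(z)$ takes each of the values $0,1,\ldots,u_t^+(z)-1$ exactly once. Hence
\[
q^{u^+_t(z)}=1+(q-1)\sum_e q^{u^+_r(z)}.
\]
Put $F_t(z):=G_t(z)-q^{u^+_t(z)}$. We subtract the two equations and use $\delta(e)+u^+_r(z')=u^+_r(z)+\eps^+(e)$ to obtain
\[
F_t(z)=(q-1)\sum_e\Bigl(q^{u^+_r(z)}\bigl(q^{\eps^+(e)}-1\bigr)+q^{\delta(e)}F_r(z')\Bigr).
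\]
The graph $\Gamma$ is finite and acyclic, so we can iterate this identity starting from $F_{-\infty}(x)$. The result is \eqref{pf}. Explicitly, if $e_\pi$ starts at $z$ and has label $r$, then $m(\pi)$ is $u^+_r(z)$ plus the sum of $\delta(e)$ over the other edges $e$ of $\pi$.
\end{proof}

\begin{rem}\label{divisible}
In the ring $\mathbb Z[q,q^{-1}]$, the summand of \eqref{pf} indexed by $\pi$ is congruent to $\eps^+(e_\pi)(q-1)^{|\pi|+1}$ modulo $(q-1)^{|\pi|+2}$.
\end{rem}

\section{The edge invariants}\label{inv}

\subsection{Dihedral groups}
Let $D$ be a dihedral group of order $2m$, where $2\le m\le\infty$, with generators $a,b$ and with its reflections ordered as in \eqref{order}. For $0\le i<m$, let $a_i=aba\cdots$ and $b_i=bab\cdots$ be the alternating products with $i$ factors. If $m<\infty$, there is one further element, the longest element $d_0$. We need three elementary facts.
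\begin{enumerate}
\item[(D1)] There is an edge $z\to z'$ if and only if $\ell_D(z')-\ell_D(z)$ is positive and odd. Thus the degree of $z$ in a finite lower ideal is the number of elements of the ideal whose length has parity opposite to that of $\ell_D(z)$.
\item[(D2)] The labels of the edges entering $a_i$ (resp. $b_i$) are the first (resp. last) $i$ reflections in \eqref{order}.
\item[(D3)] Let $\ell_D(z)=i<m$, and list the edges leaving $z$ by increasing label. Their endpoints are
\[
a_{i+1},\ a_{i+3},\ \ldots,\ b_{i+3},\ b_{i+1},
\]
with $d_0$ in the middle if $m$ is finite and $m-i$ is odd. (If $i=m-1$, the list consists of $d_0$ alone.)
\end{enumerate}
To verify them, place $a_i$ at $i$ and $b_i$ at $-i$ in $\mathbb Z$. When $m<\infty$, work modulo $2m$ and place $d_0$ at $m$. Left multiplication by the $j$-th reflection in \eqref{order} is then $p\mapsto 2j-1-p$, and left multiplication by the $j$-th reflection from the end is $p\mapsto1-2j-p$.

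Now fix a finite lower ideal $I$ of $D$. We define $\eps_D^\pm(e)$ for the edges of $I$ exactly as we defined $\eps^\pm(e)$ for the edges of $\Gamma$.

\begin{lem}\label{dihedral}
Let $e\colon z\to z'$ be an edge of $I$.
\begin{enumerate}
\item One of the numbers $\eps^+_D(e)$, $\eps^-_D(e)$ is zero, and the other one equals $\deg_D(z')-\deg_D(z)$.
\item If $\deg_D(z')>\deg_D(z)$, then some edge $f$ of $I$ leaving $z$ has $\eps^+_D(f)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be the label of $e$ and let $i=\ell_D(z)$. The computation in \eqref{epssum} shows that $\eps^+_D(e)+\eps^-_D(e)=\deg_D(z')-\deg_D(z)$.

Suppose that $z'=a_j$. By (D2), every edge leaving $z'$ has label $\succ t$. By (D3), the edges leaving $z$ with label $\prec t$ end at $a_{i+1},a_{i+3},\ldots,a_{j-2}$. There are $\delta_D(e)$ of them, and they all lie in $I$. Hence $\eps^-_D(e)=0$. In the same way, $\eps^+_D(e)=0$ if $z'=b_j$. If $z'=d_0$, then no edge leaves $z'$, and $z$ has $\delta_D(e)$ outgoing edges on each side of $t$, so both numbers vanish. This proves (1).

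Assume now that $\deg_D(z')>\deg_D(z)$. By (D1), the numbers of elements of even length and of odd length in $I$ are different, so $I$ is not of the form $[\id,d]$ with $d\ne\id$. Therefore $I$ has two maximal elements $a_j$ and $b_j$, where $i+1\le j<m$. In particular, $f\colon z\to a_{i+1}$ is an edge of $I$. By (D1) we have $\deg_D(a_{i+1})=\deg_D(z')$, and by the previous paragraph $\eps^-_D(f)=0$. Thus $\eps^+_D(f)=\deg_D(z')-\deg_D(z)>0$.
\end{proof}

\subsection{Arbitrary Coxeter groups}
Let $e$ be an edge of $\Gamma$ with label $t$. By \eqref{deltasum} and the partition of $T\setminus\{t\}$ in Section \ref{dih}, we have
\begin{equation}\label{local}
\eps^\pm(e)=\sum_{D\in\mathcal D_t}\eps^\pm_D(e),
\end{equation}
and only finitely many terms are nonzero.

\begin{lem}\label{positive}
Let $e\colon z\to z'$ be an edge of $\Gamma$, and suppose that $\df(z)=0$.
\begin{enumerate}
\item We have $\eps^+(e)\ge0$, $\eps^-(e)\ge0$ and $\eps^+(e)+\eps^-(e)=\df(z')$.
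\item If $\df(z')>0$, then some edge $f$ of $\Gamma$ leaving $z$ has $\eps^+(f)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{GG} and Lemma \ref{dihedral}(1), all the terms of \eqref{local} are non-negative. This is true for every edge leaving $z$. Together with \eqref{epssum}, it proves (1).

If $\df(z')>0$, then $\eps^+_D(e)+\eps^-_D(e)>0$ for some $D$ containing the label of $e$. This means that $\deg_D(z')>\deg_D(z)$. Lemma \ref{dihedral}(2) gives an edge $f$ leaving $z$, with label in $D$, such that $\eps^+_D(f)>0$. The remaining terms of \eqref{local} for $f$ are non-negative, so $\eps^+(f)>0$.
\end{proof}

We also need a standard straightening step from the theory of reflection orders \cite{Dye93a}.

\begin{lem}\label{straighten}
Let $z\to z'\to z''$ be a path in $\Gamma$ with labels $t$ and $t'$, where $t\succ t'$. Then $\Gamma$ contains a path $z\to\tilde z\to z''$ whose first label is $\prec t$.
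\end{lem}

\begin{proof}
We work in the coset of $z$ under the maximal dihedral reflection subgroup $D$ containing $t$ and $t'$. Let $i=\ell_D(z)$. An edge with label $\prec t$ leaves $z'$, so $z'\neq d_0$, and $z'$ is not of the form $a_j$ by (D2). Hence $z'=b_j$ for some $j$ with $i<j<m$. Take $\tilde z=a_{i+1}$. By (D3), the label of $z\to\tilde z$ is $\prec t$. The number $\ell_D(z'')-i$ is even and positive, so $\tilde z\to z''$ is an edge by (D1). Finally, $\tilde z<z''\le w$, so the new path lies in $\Gamma$.
\end{proof}

\section{The proof}\label{proof}

The plan is as follows. Lemma \ref{positive} shows that the short paths do not contribute to \eqref{pf}, and that the first paths that can contribute do so with the same sign. What remains is to find one increasing path whose contribution is nonzero. We obtain it as the lexicographically first member of a suitable set.

\begin{defn}
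For $x\le w$, let $k(x,w)$ be the least value of $|\pi|$, where $\pi$ is a path in $\Gamma$ from $x$ to an element of positive defect. If there is no such path, we put $k(x,w)=\infty$.
\end{defn}

Thus $k(x,w)=0$ if and only if $\df(x)>0$. The elements that can be reached from $x$ in $\Gamma$ are those of $[x,w]$. By Theorem \ref{CP}, $k(x,w)=\infty$ if and only if $P_{x,w}(q)=1$.

\begin{lem}\label{exists}
Let $k=k(x,w)$, and suppose that $1\le k<\infty$. There is an increasing path $\pi$ starting at $x$ with $|\pi|=k$ and $\eps^+(e_\pi)>0$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of all paths $\pi$, increasing or not, that start at $x$ and satisfy $|\pi|=k$ and $\eps^+(e_\pi)>0$. In any path with $k$ edges starting at $x$, all the vertices except possibly the last one have defect zero. Lemma \ref{positive} therefore has two consequences.
\begin{enumerate}
\item[(a)] Every path in $\mathcal P$ ends at an element of positive defect.
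\item[(b)] If a path with $k$ edges goes from $x$ to an element of positive defect, then we obtain a member of $\mathcal P$ by keeping its first $k-1$ edges and choosing the last edge suitably.
\end{enumerate}
By (b), the finite set $\mathcal P$ is not empty. Let
\[
\pi=(x=z_0\to z_1\to\cdots\to z_k)
\]
be the member of $\mathcal P$ whose sequence of labels $(t_1,\ldots,t_k)$ is lexicographically first. We claim that $\pi$ is increasing.

Consecutive labels of a path are distinct. So, if the claim fails, then $t_i\succ t_{i+1}$ for some $1\le i<k$. We apply Lemma \ref{straighten} to $z_{i-1}\to z_i\to z_{i+1}$. This produces a path $\pi'$ with $k$ edges from $x$ to $z_k$, whose first $i-1$ labels are $t_1,\ldots,t_{i-1}$ and whose $i$-th label is $\prec t_i$. By (a) we have $\df(z_k)>0$. By (b), there is a member $\pi''$ of $\mathcal P$ with the same first $k-1$ edges as $\pi'$. Since $i\le k-1$, the path $\pi''$ precedes $\pi$ lexicographically. This is a contradiction.
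\end{proof}

\begin{thm}\label{main}
Let $(W,S)$ be any Coxeter system and let $x\le w$. Put $n=\ell(w)-\ell(x)$ and $k=k(x,w)$.
\begin{enumerate}
\item If $k<\infty$, then there is a positive integer $c$ such that
\[
S_{x,w}(q)-q^n\equiv c\,(q-1)^{k+1}\pmod{(q-1)^{k+2}}.
\]
\item We have $P_{x,w}(q)=1$ if and only if $S_{x,w}(q)=q^n$.
\end{enumerate}
\end{thm}

\begin{proof}
We split the proof according to the value of $k$.

\medskip\noindent\textbf{Case A.} $k=0$. By Remark \ref{divisible}, the right-hand side of \eqref{pf} is divisible by $(q-1)^2$. Since $u(x)=n+\df(x)$, we get
\[
S_{x,w}(q)-q^n\equiv q^{n+\df(x)}-q^n\equiv\df(x)\,(q-1)\pmod{(q-1)^2}.
\]
Thus (1) holds with $c=\df(x)>0$.

\medskip\noindent\textbf{Case B.} $1\le k<\infty$. Here $u(x)=n$, so the left-hand side of \eqref{pf} is $S_{x,w}(q)-q^n$. Let $\pi$ be an increasing path starting at $x$, with at least one edge.

If $|\pi|<k$, then both endpoints of $e_\pi$ have defect zero. Lemma \ref{positive}(1) gives $\eps^+(e_\pi)=0$, and $\pi$ contributes nothing to \eqref{pf}. If $|\pi|>k$, then the contribution of $\pi$ is divisible by $(q-1)^{k+2}$, by Remark \ref{divisible}. The same remark shows that the congruence in (1) holds with
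\begin{equation}\label{c}
c=\sum_{\pi\text{ increasing from }x,\ |\pi|=k}\eps^+(e_\pi).
\end{equation}
In each term of \eqref{c}, the edge $e_\pi$ starts at an element of defect zero. Hence all the terms are non-negative by Lemma \ref{positive}(1), and one of them is positive by Lemma \ref{exists}. Therefore $c>0$.

\medskip\noindent\textbf{Case C.} $k=\infty$. Every element of $[x,w]$ has defect zero. Then $u(x)=n$, and all the terms on the right-hand side of \eqref{pf} vanish by Lemma \ref{positive}(1). Hence $S_{x,w}(q)=q^n$.

\medskip
Cases A and B prove (1), and in particular $S_{x,w}(q)\ne q^n$ when $k<\infty$. With Case C, this shows that $S_{x,w}(q)=q^n$ if and only if $k=\infty$. By Theorem \ref{CP}, this is equivalent to $P_{x,w}(q)=1$.
\end{proof}

\begin{rem}
When $k=1$, formula \eqref{c} reads $c=\sum_e\eps^+(e)$, where $e$ runs over the edges leaving $x$. Reversing the reflection order exchanges $\eps^+$ and $\eps^-$ and does not change $c$. By Lemma \ref{positive}(1), we obtain
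\[
c=\frac12\sum_{x\to y}\df(y).
\]
\end{rem}

We say that the Lookup Conjecture holds in $W$ if, for all $x\le w$, the vanishing of the defect at $x$ and at all the elements $tx$ with $x<tx\le w$ implies that $P_{x,w}(q)=1$.

\begin{cor}\label{lookup}
The Lookup Conjecture holds in $W$ if and only if, for all $x\le w$,
\[
S_{x,w}(q)\equiv q^{\ell(w)-\ell(x)}\pmod{(q-1)^3}
\quad\Longrightarrow\quad
S_{x,w}(q)=q^{\ell(w)-\ell(x)}.
\]
In particular, let $W$ be a finite Weyl group or a group of type $\widetilde A_r$, and put $n=\ell(w)-\ell(x)$. Then $P_{x,w}(q)=1$ if and only if $S_{x,w}'(1)=n$ and $S_{x,w}''(1)=n(n-1)$.
\end{cor}

\begin{proof}
The hypothesis of the Lookup Conjecture says that $k(x,w)\ge2$. By Theorem \ref{main}, this is equivalent to the congruence modulo $(q-1)^3$. By Theorem \ref{main}(2), the conclusion of the conjecture is equivalent to the equality of polynomials. For the last assertion, note that $S_{x,w}(1)=1$, and that the Lookup Conjecture holds in these groups by \cite{GG26}.
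\end{proof}

\end{document}
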